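\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Gromov width of moduli spaces of flat connections]
{The Gromov width of moduli spaces of flat special unitary connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flat $SU(r)$ connections on a punctured surface, with holonomies around the punctures in given conjugacy classes, form a closed symplectic manifold when none of them is reducible. We compute its Gromov width for every rank and every genus $g\geq3$. It is the least positive value of a simple affine coroot on the given classes. In particular, the moduli space of stable bundles of rank $r$ with fixed determinant of coprime degree has width $r$ in its primitive polarization. We also compute the width of the irreducible locus for a closed surface. The proof uses a torus action of Gelfand-Tsetlin type on the gluing data of bundles over a nodal curve.
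\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gromov's nonsqueezing theorem \cite{Gr} shows that volume is not the only obstruction to embedding a ball symplectically. The invariant that records the full obstruction is the \textbf{Gromov width}. For a symplectic manifold of dimension $2m$, it is the least upper bound of the capacities $a$ of the balls
$$B^{2m}_a=\{z\in\bb{C}^m\ |\ \pi|z|^2<a\}$$
that admit a symplectic embedding into it.

Our subject is the Gromov width of moduli spaces of flat connections. Fix $r\geq2$, a closed oriented surface $\Sigma$ of genus $g$ with $\ell\geq1$ marked points, and conjugacy classes $\cc{C}_1,\dots,\cc{C}_\ell\subset SU(r)$. Let
$$M=\Big\{(\alpha,\beta,\gamma)\in SU(r)^{g}\times SU(r)^g\times\prod_j\cc{C}_j\ \Big|\ \prod_{i}[\alpha_i,\beta_i]\prod_j\gamma_j=1\Big\}\Big/SU(r).$$
We call the classes \textbf{generic} if every representation in $M$ is irreducible. Then $M$ is a closed manifold. It carries the Atiyah-Bott-Goldman symplectic form \cite{AB}, which we normalize at level one:
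$$\omega(\xi,\eta)=-\frac1{4\pi^2}\int_\Sigma\tr(\xi\wedge\eta).$$
Write the eigenvalues of $\cc{C}_j$ as $e^{2\pi i\lambda_{j,a}}$, with $\lambda_{j,1}\geq\dots\geq\lambda_{j,r}>\lambda_{j,1}-1$, and put
$$w_{j,0}=1+\lambda_{j,r}-\lambda_{j,1},\qquad w_{j,a}=\lambda_{j,a}-\lambda_{j,a+1}\quad(1\leq a\leq r-1).$$
These are the lengths of the arcs into which the eigenvalues cut $\bb{R}/\bb{Z}$. Another choice of logarithms permutes them cyclically. Up to such a permutation, they are the values of the simple affine coroots on the level one weight that labels $\cc{C}_j$.

\begin{theorem}\label{main}
Let $g\geq3$ and $r\geq2$, and let the conjugacy classes be generic. The Gromov width of $(M,\omega)$ is equal to
$$\delta=\min\{\,w_{j,a}\ ;\ w_{j,a}>0\,\}.$$
\end{theorem}

The classes need not be regular or rational. The hypothesis on the genus cannot be dropped. For $g=r=2$ and the single class $\{-1\}$ we have $\delta=1$, while $M$ is an intersection of two quadrics in $\bb{CP}^5$, covered by lines of area $\frac12$. We do not determine the width in genus at most two. In Section \ref{singular} we add a family of non-generic cases. Among them is the space of irreducible flat $SU(r)$ connections on a closed surface of genus $g\geq3$, whose width is $1$.

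The hardest case of Theorem \ref{main} is that of a single central class. Then $M$ is the moduli space $SU_C(r,L)$ of stable bundles on a curve $C$ with determinant $L$ of degree prime to $r$. The ample generator $\Theta$ of its Picard group has class $r[\omega]$, and we obtain

\begin{corollary}\label{coprime}
Let $g\geq3$ and $\gcd(r,\deg L)=1$. The Gromov width of $SU_C(r,L)$, for a K\"ahler form in the class $\Theta$, is $r$. If $C$ is very general, the Seshadri constant of $\Theta$ at a very general point is also $r$.
\end{corollary}

For comparison, the conjectured lower bound for the Seshadri constant of an arbitrary ample line bundle at a very general point is $1$ (see \cite[Section 5.2]{La}).

There is a reason to expect this particular formula. The width of a coadjoint orbit through $\lambda$ is governed by the least positive value of $\langle\alpha^\vee,\lambda\rangle$ on the coroots. See Karshon and Tolman \cite{KT} for Grassmannians, Pabiniak \cite{P} for special orthogonal orbits, Caviedes Castro \cite{Ca} for the general upper bound, and Fang, Littelmann and Pabiniak \cite{FLP} for rational orbits. Theorem \ref{main} is the same formula for the affine root system. The closest earlier results on moduli spaces that we know of are the following. Mandini and Pabiniak \cite{MPa} computed the width of the spaces of pentagons and of some spaces of hexagons, which are rank two, genus zero examples. Sun \cite{S2} showed that for $g\geq3$ the Hecke curves have least degree among rational curves through a general point of $SU_C(r,L)$. For $L$ trivial, the theta map is generically finite in genus two (Beauville \cite{Be}) and generically injective for a general curve of large genus (Brivio and Verra \cite{BV}), which bounds the Seshadri constant from below in those cases. We know of no earlier computation of the Gromov width of these moduli spaces for $r\geq3$ and $g\geq3$.

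One step of the proof resembles the method of \cite{P}. There an element $t$ of a torus acts through $B^{-1}tB$, where $B$ diagonalizes a matrix attached to the point \cite{GS}. The action exists only on an open dense set, but its weights give a ball of the expected size. Applied to the holonomies along $g$ disjoint loops in $\Sigma$, this recipe gives the Goldman flows \cite{Go,JW}. We use its holomorphic version: we pinch the loops and apply the recipe to the gluing matrices at the nodes. For degenerations of this kind see \cite{HJ,HMM,Ma,BH}, and for their use in bounding Seshadri constants and widths see \cite{It,Ka}. In the limit, suitable theta functions become products of weight vectors. At each node the weights of the factors are vertices of the alcove, a simplex with edges of lattice length one.

Two difficulties arise that are absent in \cite{P}. The torus has less than half the dimension of $M$. Moreover, if $r$ does not divide the degree, the holonomies cannot all be central at once, so the natural vertex is missing. We let one node absorb the degree. The limit is then a product of $r$ factors which vary independently. We prove that three choices of this node together detect every tangent direction with the full multiplicity $r$.

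\textbf{Organization.} Section \ref{prelim} collects the results that we quote. Section \ref{action} introduces the nodal curve and the torus action, and Section \ref{weights} constructs the weight vectors. Their differentials and jets are studied in Section \ref{jets}. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{singular} treats singular moduli spaces. Appendix \ref{framesproof} proves a lemma of linear algebra.

\section{Preliminaries}\label{prelim}
From now on $g\geq3$, and $n=(r^2-1)(g-1)$. A linear system \textbf{generates $s$-jets} at a point if every polynomial of degree at most $s$ is the $s$-th Taylor polynomial of one of its members there.

\subsection{Bounds for the width of a projective manifold}
Let $X$ be a projective manifold with a K\"ahler form $\omega$ whose class is a real combination of divisor classes. The \textbf{Seshadri constant} at $x\in X$ is the infimum of $\omega(\Gamma)/\mult_x\Gamma$ over the irreducible curves $\Gamma$ through $x$.

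\begin{proposition}[McDuff, Polterovich \cite{MP}]\label{lower}
The Gromov width of $(X,\omega)$ is at least the Seshadri constant at any point.
\end{proposition}

See also \cite[Theorem 5.1.22]{La}, and \cite{EV} for real classes.

\begin{proposition}[\cite{Gr,Ko,Ru}; see {\cite[Theorem 1.1]{BC}}]\label{upper}
If a general point of $X$ lies on a rational curve of area at most $a$, then the Gromov width of $(X,\omega)$ is at most $a$.
\end{proposition}

In \cite{BC} this is stated for minimal rational curves. A rational curve of least area through a very general point is minimal, since it cannot break while passing through that point.

\subsection{The determinant line bundle}
Let $C$ be a smooth projective curve of genus $g$ and $L$ a line bundle on it. Let $\cc{B}(L)$ be the stack of rank $r$ bundles $E$ with an isomorphism $\det E\cong L$. It is smooth and irreducible. Its stable part has a smooth moduli space $\cc{N}^s(L)$ of dimension $n$. Let $\cc{D}$ be the line bundle on $\cc{B}(L)$ with fibers $(\det R\Gamma(E))^{-1}$. The automorphisms of a stable object are the $r$-th roots of unity, so $\cc{D}^r$ descends to $\cc{N}^s(L)$.

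\begin{lemma}\label{det}
For a bundle $G$ of rank $s$ on $C$, the line bundle with fibers $(\det R\Gamma(E\otimes G))^{-1}$ is isomorphic to $\cc{D}^s$. The same holds, \'etale locally on the base, for a family of irreducible nodal curves on which $L$ and $G$ are given.
\end{lemma}
\begin{proof}
Take a large sum $D$ of distinct smooth points and $s$ general sections of $G(D)$. The cokernels of $G\subset G(D)\supset\cc{O}^s$ are sums of skyscraper sheaves of length one at smooth points $y$. Each of them changes the determinant of cohomology by $\det E_y=L_y$ times a fixed line. This does not depend on $E$. In a family, the points and the sections extend \'etale locally.
\end{proof}

Tensoring with line bundles now shows that, for a given $C$, the pair $(\cc{B}(L),\cc{D})$ depends only on $\deg L$ modulo $r$.

If $G$ has rank $r$ and degree $r(g-1)-\deg L$, then $\chi(E\otimes G)=0$. The determinant of the complex $R\Gamma(E\otimes G)$ then gives a section $\Theta_G$ of $\cc{D}^r$, called a \textbf{theta function}.

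\subsection{Parabolic bundles and the class of the symplectic form}
Choose a complex structure $C$ on $\Sigma$, with marked points $y_1,\dots,y_\ell$, and a line bundle $L$ of degree $-\sum\lambda_{j,a}$. Put $J_j=\{a\,|\,w_{j,a}>0\}$. Let $\cc{P}$ be the stack of bundles $E\in\cc{B}(L)$ with flags of subspaces $F_{j,a}\subset E_{y_j}$, where $a\in J_j$ and $\dim F_{j,a}=a$. The weights $\lambda_{j,a}$ define a notion of stability on $\cc{P}$.

\begin{proposition}[\cite{MS,BR,TZ}]\label{class}
For generic classes, $M$ is the moduli space of stable objects of $\cc{P}$. It is a projective manifold, the form $\omega$ is K\"ahler, and
$$[\omega]=c_1(\cc{D})-\sum_{j}\sum_{a\in J_j}w_{j,a}\,c_1(F_{j,a}).$$
\end{proposition}

For rational weights the right side is the class of the parabolic determinant bundle divided by its level. The formula extends to real weights by continuity.

We also use the usual dimension count for extensions (see \cite[Proposition 5.1]{S1}). Objects with a subbundle of rank $r'$ that violates stability have codimension at least $r'(r-r')(g-1)$. Hence
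\begin{equation}\label{codim}
\text{the non-stable locus of $\cc{P}$, or of $\cc{B}(L)$, has codimension at least $2$.}
\end{equation}

For a subspace $F\subset E_y$, let $E_F$ be the sheaf of sections of $E(y)$ whose polar part lies in $F$. For $\ba=(a_j)\in\prod_jJ_j$, let $E_\ba$ be obtained by making this modification along $F_{j,a_j}$ for every $j$. The pullback of $c_1(\cc{D})$ by the map $(E,F)\mapsto E_\ba$ is
\begin{equation}\label{hecke}
\vartheta_\ba=c_1(\cc{D})-\sum_jc_1(F_{j,a_j}),
\end{equation}
by the exact sequence $0\to E\to E_\ba\to\bigoplus_jF_{j,a_j}\to0$.

\begin{lemma}\label{coupling}
For each $\ba\in\prod_j J_j$, the class $[\omega]-\delta\vartheta_\ba$ is a nonnegative combination of the classes $\vartheta_{\mathbf b}$, $\mathbf b\in\prod_jJ_j$.
\end{lemma}
\begin{proof}
If $\delta=1$, every $J_j$ is $\{0\}$ and the class is zero. Otherwise let $w'_{j,b}$ be $w_{j,b}-\delta$ for $b=a_j$ and $w_{j,b}$ for $b\neq a_j$. These numbers are nonnegative, and $\sum_bw'_{j,b}=1-\delta$. Give $\vartheta_{\mathbf b}$ the coefficient $(1-\delta)^{1-\ell}\prod_jw'_{j,b_j}$, and compare (\ref{hecke}) with Proposition \ref{class}.
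\end{proof}

\section{The nodal curve and the torus action}\label{action}
Fix distinct points $x_1,\dots,x_g\in\bb{C}$ and a small $\eps\neq0$. Let $C_0$ be the nodal curve obtained from $\bb{P}^1$ by identifying $x_i$ with $x_i+\eps$ for each $i$. Fix $0\leq d<r$ and put
$$V=V_1\oplus V_0=\bb{C}^d\oplus\bb{C}^{r-d},\qquad \widetilde E=(V_1\otimes\cc{O}(1))\oplus(V_0\otimes\cc{O}).$$
We regard sections of $\cc{O}(m)$ as polynomials in $z$ of degree at most $m$. Thus all fibers of $\widetilde E$ over $\bb{C}$ are identified with $V$. For $A=(A_i)\in SL(V)^g$, the conditions $f(x_i)=A_if(x_i+\eps)$ define a bundle $E_A$ on $C_0$. Its determinant $L_0$ has degree $d$ and does not depend on $A$.

In the same way, let $G$ be glued from $\bigoplus_{m\in\bb{Z}/r}\cc{O}(n_m)$ by matrices $h_i\in GL(r,\bb{C})$, where $n_m\geq0$ and $\sum n_m=r(g-1)-d$. The cohomology of $E_A\otimes G$ is computed by the square matrix of the map
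\begin{equation}\label{matrix}
\bigoplus_mH^0(\widetilde E(n_m))\to(V\otimes\bb{C}^r)^g,\qquad f\mapsto\big(f(x_i)-(A_i\otimes h_i)f(x_i+\eps)\big)_i .
\end{equation}
The analogous complex for $E_A$ trivializes $\cc{D}$ over $SL(V)^g$. Invertible regular functions on $SL(V)^g$ are constant. So, whichever isomorphism is used in Lemma \ref{det}, $\Theta_G(E_A)$ is a nonzero constant times the determinant of (\ref{matrix}). We scale $\Theta_G$ so that this constant is $1$.

Let $T\subset SL(V)$ be the diagonal torus. If $BAB^{-1}\in T$, an element $t\in T$ acts by
$$t*A=(B^{-1}tB)\,A.$$
This is the Gelfand-Tsetlin recipe. To keep track of the diagonalizations we work on
$$Y=(SL(V)\times T)^g=\{(B_i,t_i)\},$$
where $T^g$ acts by multiplying the $t_i$. Write $t_{i,a}$ for the entries of $t_i$ and $b_{i,a}\in V^*$ for the rows of $B_i$. We flow along a one-parameter subgroup. For $\tau\neq0$ define $A^\tau:Y\to SL(V)^g$ by
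$$A_i^\tau=B_i^{-1}\diag\big(\tau^{2a-r-1}t_{i,a}\big)_{a=1}^r\,B_i .$$

\section{Weight vectors of the torus action}\label{weights}
For $m\in\bb{Z}/r$ let $u_m\in\{0,\dots,r-1\}$ be the residue of $md$. Then $u_m-u_{m-1}$ is $d$ or $d-r$. Put $n_m=g-1$ in the first case and $n_m=g-2$ in the second. The second case occurs $d$ times, so $\sum n_m=r(g-1)-d$. Also
$$\dim H^0(\widetilde E(n_m))=rg+u_m-u_{m-1}.$$
Choose $k\in\{1,2,3\}$; the $k$-th node will absorb the degree. For integers $\bc=(c_i)_{i\neq k}$ with $0\leq c_i\leq r$, consider the following linear functionals of $f\in H^0(\widetilde E(n_m))$:
\begin{align}
&t_{k,a}b_{k,a}f(x_k+\eps)\quad(a\leq u_m),&&b_{k,a}f(x_k)\quad(a>u_{m-1}),\label{atk}\\
&t_{i,a}b_{i,a}f(x_i+\eps)\quad(a\leq c_i),&&b_{i,a}f(x_i)\quad(a>c_i),\qquad i\neq k.\label{ati}
\end{align}
There are $rg+u_m-u_{m-1}$ of them. Their determinant, in a fixed basis, is a regular function $\theta^{k,m}_\bc$ on $Y$. It is a weight vector for $T^g$. At a node $i\neq k$ its weight is the character $t_{i,1}\cdots t_{i,c_i}$, a vertex of the alcove.

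\begin{proposition}\label{limit}
Choose $k$, and choose a tuple $\bc^m$ for each $m\in\bb{Z}/r$. There are bundles $G_\tau$ on $C_0$ and an integer $e$ such that, locally uniformly on $Y$,
$$\lim_{\tau\to0}\tau^e\,\Theta_{G_\tau}(E_{A^\tau})=\pm\prod_{m\in\bb{Z}/r}\theta^{k,m}_{\bc^m}.$$
\end{proposition}
\begin{proof}
Let $(e_m)_{m\in\bb{Z}/r}$ be the standard basis of $\bb{C}^r$. Define $G_\tau$ by the degrees $n_m$ and the matrices
$$h_ke_m=\tau^{r-2u_m}e_{m+1},\qquad h_ie_m=\tau^{r-2c^m_i}e_m\quad(i\neq k).$$
Multiply the $i$-th component of (\ref{matrix}) by $B_i\otimes1$, which has determinant one. With $f=\sum f_m\otimes e_m$, the rows become
\begin{align*}
&b_{k,a}f_{m+1}(x_k)-\tau^{2(a-u_m)-1}\,t_{k,a}b_{k,a}f_m(x_k+\eps),\\
&b_{i,a}f_m(x_i)-\tau^{2(a-c_i^m)-1}\,t_{i,a}b_{i,a}f_m(x_i+\eps),\qquad i\neq k.
\end{align*}
All the exponents are odd. Whenever the exponent is negative, divide the row by that power of $\tau$. As $\tau\to0$, only the second term of such a row survives, and only the first term of any other row. The limit matrix is block diagonal. Up to sign, its rows involving $f_m$ are (\ref{atk}) and (\ref{ati}) with $\bc=\bc^m$.
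\end{proof}

If $d$ is prime to $r$, the weight of this product at the node $k$ is $r$ times the barycenter of the alcove. What we will use is that the $r$ tuples $\bc^m$ can be chosen independently.

\section{Jets of the weight vectors}\label{jets}
A \textbf{frame} of $V$ is a tuple of rank one projections $P_1,\dots,P_r$ with $P_aP_b=0$ for $a\neq b$. Frames form a manifold of dimension $r^2-r$. A point of $Y$ gives $g$ frames $P_{i,a}=B_i^{-1}e_{aa}B_i$, where $e_{aa}$ are the diagonal matrix units.

Let $I_k\subset\{1,\dots,r\}$ have $d$ elements, and let $W_k$ be the common kernel of the $P_{k,a}$ with $a\in I_k$. For a general frame, $W_k$ is the graph of a map $S_k:V_0\to V_1$. Let $E_k\subset\widetilde E$ be the sheaf of sections whose value at $x_k$ lies in $W_k$. It has degree zero, and
$$U_k(z)=\begin{pmatrix}(z-x_k)\,1_d&S_k\\0&1_{r-d}\end{pmatrix}$$
is an isomorphism $V\otimes\cc{O}\to E_k$. For $i\neq k$ put
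$$P^k_{i,a}=U_k(x_i)^{-1}P_{i,a}U_k(x_i).$$
The next lemma is proved in Appendix \ref{framesproof}.

\begin{lemma}\label{frames}
Fix any $d$-element subsets $I_1,I_2,I_3$. At a general $g$-tuple of frames, the differentials of the functions
$$\tr(P^k_{i,a}P^k_{j,b}),\qquad k\in\{1,2,3\},\quad i,j,k\text{ distinct},\quad1\leq a,b\leq r,$$
span a space of dimension at least $g(r^2-r)-(r^2-1)$.
\end{lemma}

Fix $p\in Y$ whose frames are general in this sense for all choices of the three subsets.

\begin{lemma}\label{rank}
For all small $\eps\neq0$ the functions $\theta^{k,m}_0$ are nonzero at $p$. Moreover, let $\Lambda_{k,m}\subset T_p^*Y$ be spanned by the differentials of the ratios $\theta^{k,m}_\bc/\theta^{k,m}_0$. Then
$$\dim(\Lambda_{1,m_1}+\Lambda_{2,m_2}+\Lambda_{3,m_3})\geq n\qquad\text{for all }m_1,m_2,m_3.$$
\end{lemma}
\begin{proof}
Fix $k$ and $m$, drop them from the notation for $\theta$, and work near $p$. Let $H_\eps$ be the common kernel of the functionals (\ref{atk}). We first find its limit as $\eps\to0$.

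Suppose that $u_m-u_{m-1}=d$, and put $I_k=\{a\,|\,u_{m-1}<a\leq u_m\}$. Each $a\in I_k$ occurs twice in (\ref{atk}). Replace one of its two conditions by the divided difference. At $\eps=0$ the conditions become $f(x_k)=0$ and $f'(x_k)\in W_k$. They are independent, and $H_0=(z-x_k)H^0(E_k(g-2))$.

Suppose that $u_m-u_{m-1}=d-r$, and put $I_k=\{a\,|\,a\leq u_m\text{ or }a>u_{m-1}\}$. At $\eps=0$ the conditions say that $f(x_k)\in W_k$. They are independent, and $H_0=H^0(E_k(g-2))$.

In both cases $I_k$ has $d$ elements, and $H_\eps$ is holomorphic in $\eps$ and in the point of $Y$. Since $E_k$ is trivial, evaluation at the $g-1$ points $x_i$, $i\neq k$, is an isomorphism $H_\eps\to V^{g-1}$ for small $\eps$. Hence $\theta_0\neq0$ for small $\eps\neq0$.

Define $K_{ij}\in\End V$ by $f(x_i+\eps)=\sum_{j\neq k}K_{ij}f(x_j)$ for $f\in H_\eps$. The element of $H_0$ with value $v$ at $x_j$ and value zero at the other $x_i$, $i\neq k$, is
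$$\phi_j(z)\,U_k(z)U_k(x_j)^{-1}v.$$
Here $\phi_j$ is a scalar polynomial, independent of the point of $Y$, with simple zeros at those $x_i$. Therefore
\begin{equation}\label{transfer}
K_{ii}=1+O(\eps),\qquad K_{ij}=\eps\,\kappa_{ij}\,U_k(x_i)U_k(x_j)^{-1}+O(\eps^2)\quad(i\neq j),
\end{equation}
with constants $\kappa_{ij}=\phi_j'(x_i)\neq0$.

By (\ref{ati}), the ratio $\theta_\bc/\theta_0$ is $\pm\prod_i\prod_{a\leq c_i}t_{i,a}$ times the principal minor of the block matrix $(B_iK_{ij}B_j^{-1})$ on the indices $(i,a)$ with $a\leq c_i$. Let $\bc$ have a single nonzero entry $c$, in position $i$. Let $\bc'$ have a single nonzero entry $c'$, in position $j\neq i$. Then (\ref{transfer}) and the Schur complement formula give
\begin{align*}
\pm\frac{\theta_\bc}{\theta_0}&=t_{i,1}\cdots t_{i,c}\,(1+O(\eps)),\\
\pm\frac{\theta_{\bc+\bc'}\,\theta_0}{\theta_\bc\,\theta_{\bc'}}&=1-\eps^2\kappa_{ij}\kappa_{ji}\sum_{a\leq c,\ b\leq c'}\tr(P^k_{i,a}P^k_{j,b})+O(\eps^3).
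\end{align*}
The error terms are holomorphic, so we may differentiate. Dividing the second differential by $\eps^2$ and taking linear combinations, we find covectors in $\Lambda_{k,m}$ that converge to each $dt_{i,a}$ and each $d\tr(P^k_{i,a}P^k_{j,b})$, for $i,j,k$ distinct.

Now take $k=1,2,3$ together. The limits include all the $dt_{i,a}$, which span a space of dimension $g(r-1)$. The traces do not depend on the $t_i$. By Lemma \ref{frames} the limits span a space of dimension at least
$$g(r-1)+g(r^2-r)-(r^2-1)=n.$$
The claim follows because rank is lower semicontinuous.
\end{proof}

Fix one $\eps$ for which Lemma \ref{rank} holds for all $d=0,\dots,r-1$. For each $d$, take a germ $Z\subset Y$ of an $n$-dimensional complex submanifold through $p$ with general tangent space. Then each of the finitely many sums in Lemma \ref{rank} restricts onto $T_p^*Z$. Let $\cc{W}$ be the span of the restrictions to $Z$ of all the products in Proposition \ref{limit}, for $k=1,2,3$. Let $\cc{W}^N$ be the span of the products of $N$ elements of $\cc{W}$.

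\begin{lemma}\label{model}
There is $N_0$ such that $\cc{W}^N$ generates $r(N-N_0)$-jets at $p$ for all $N>N_0$.
\end{lemma}
\begin{proof}
Choose coordinates on $Z$ centered at $p$. Say that a function \emph{realizes} a homogeneous form of degree $j$ if that form is its $j$-th Taylor polynomial.

Since the tuples $\bc^m$ are independent, $\cc{W}$ contains every product $\prod_m\sigma_m$ in which $\sigma_m$ is a linear combination of the $\theta^{k,m}_\bc$, with $k$ fixed. The factor $\sigma_m$ can be chosen to realize the constant $1$, or any linear form in $\Lambda_{k,m}|_Z$. So $\cc{W}$ realizes $1$ and all linear forms. It also realizes the space $Q$ of forms of degree $r$ spanned by the products
$$\prod_{m\in\bb{Z}/r}l_m,\qquad l_m\in\Lambda_{k,m}|_Z,\quad k=1,2,3.$$

Suppose that $Q$ vanishes at $v\in T_pZ$. Then for each $k$ there is $m_k$ such that $\Lambda_{k,m_k}$ annihilates $v$. By the choice of $Z$, this forces $v=0$. By the Nullstellensatz there is $N_0$ such that all forms of degree greater than $N_0$ lie in the ideal generated by $Q$.

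By induction, every form of degree $j$ is a sum of products of at most $j/r$ elements of $Q$ and at most $N_0$ linear forms. If $j\leq r(N-N_0)$, such a product has at most $N$ factors. We add factors realizing $1$, and conclude that $\cc{W}^N$ realizes every form of degree $j\leq r(N-N_0)$. This gives all jets of that order.
\end{proof}

We take $N_0$ to be the same for all $d$. The following statement about smooth curves summarizes Sections \ref{action}--\ref{jets}.

\begin{proposition}\label{smooth}
For every $N>N_0$ there is a smooth curve $C$ of genus $g$ with the following property. For every line bundle $L$ on $C$, the global sections of $\cc{D}^{rN}$ on $\cc{B}(L)$ generate $r(N-N_0)$-jets at a general point of $\cc{N}^s(L)$.
\end{proposition}
\begin{proof}
Put $s=r(N-N_0)$ and fix $d$. Generating $s$-jets is an open condition on a finite list of holomorphic functions. By Proposition \ref{limit} and Lemma \ref{model}, there are $\tau\neq0$ and finitely many bundles $G$ on $C_0$ such that the $N$-fold products of the functions $\Theta_G(E_{A^\tau})$ generate $s$-jets on $Z$ at $p$.

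Let $(C_\zeta)_{\zeta\in\Delta}$ be a smoothing of $C_0$ over a smooth pointed curve. Bundles on a curve have unobstructed deformations. So, after passing to an \'etale neighborhood of $0\in\Delta$, the bundles $L_0$ and $G$ extend to the family. For the same reason the relative stack of bundles with determinant $L_\zeta$ is smooth over $\Delta$. By Lemma \ref{det} the $\Theta_G$ extend to sections of $\cc{D}^r$ on this stack.

Choose a smooth chart $R$ of the stack around $E_{A^\tau(p)}$. Our family over the germ $Z$ is induced by a holomorphic map $Z\to R_0$. In local product coordinates for $R\to\Delta$, translate this map slightly, to a map $Z\to R_\zeta$ with $\zeta\neq0$. The pulled back sections still generate $s$-jets. Stable bundles are dense in $R_\zeta$, so we can arrange that $p$ goes to a stable bundle.

The sections are now pulled back by the classifying map $Z\to\cc{N}^s(L_\zeta)$. They generate $1$-jets, so this map is an immersion at $p$. Both spaces have dimension $n$, so it is a local isomorphism. Thus the sections generate $s$-jets at one point of $\cc{N}^s(L_\zeta)$, and hence at a general point.

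This argument applies to every small $\zeta\neq0$. So one curve $C_\zeta$ works for all $d=0,\dots,r-1$, and therefore for all $L$.
\end{proof}

\section{The proof of the Main Theorem}\label{proof}
We first check that the bundles $E_\ba$ detect all deformations of a parabolic bundle. Let $f_\ba$ be the rational map from $M$ to $\cc{N}^s(L(\sum a_jy_j))$ given by $E_\ba$. It is dominant, because $\cc{P}$ is irreducible and every bundle with this determinant is of the form $E_\ba$.

\begin{lemma}\label{immersion}
At a general point of $M$ we have $\bigcap_\ba\ker df_\ba=0$.
\end{lemma}
\begin{proof}
Fix $y\in C$. We claim that for general $E\in\cc{B}(L)$ the only sections of $(\End E)(y)$ are the scalars. Since $h^0(\cc{O}(y))=1$, it suffices to find one $E$ with no nonzero traceless section.

Let $E_0=\bigoplus L_a$, where the $L_a$ are general line bundles with product $L$ and with degrees differing by at most one. For $a\neq b$ the bundle $L_a^{-1}L_b(y)$ is general of degree at most $2\leq g-1$, so it has no sections. Thus the sections of $(\End E_0)(y)$ are the constant diagonal matrices. If $\deg L_b\leq\deg L_a$, then $H^1(L_a^{-1}L_b(y))$ is a nonzero quotient of $H^1(L_a^{-1}L_b)$. Deform $E_0$ along a curve with general traceless tangent vector $e\in H^1(\End E_0)$. If all the deformed bundles had nonzero traceless sections, some traceless diagonal $\phi\neq0$ would satisfy $[e,\phi]=0$ in $H^1((\End E_0)(y))$. This forces all entries of $\phi$ to be equal, a contradiction. The claim follows.

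Now let $v$ lie in all the kernels. Taking $\ba=0$ shows that $v$ deforms only the flags. Suppose that it moves $F=F_{j,a}$ by the value at $y=y_j$ of a local endomorphism $\xi$ of $E$. Take $\ba$ with $j$-th entry $a$ and all other entries zero. The induced deformation of $E_F$ is trivial. So there is an endomorphism $\phi$ of $E$ over $C\setminus\{y\}$ such that $\phi-\xi$ preserves $E_F$ near $y$. Since $E\subset E_F\subset E(y)$, the pole of $\phi$ is at most simple. By the claim $\phi$ is a scalar. Hence $\xi$ preserves $E_F$, and $F$ does not move. This holds for all $j$ and $a$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The lower bound.} The symplectic manifold $(M,\omega)$ does not depend on the complex structure of $\Sigma$. Fix $N>N_0$, put $s=r(N-N_0)$, and use the curve of Proposition \ref{smooth}. Choose $x\in M$ such that Lemma \ref{immersion} holds at $x$ and Proposition \ref{smooth} holds at every $f_\ba(x)$. The sections in that proposition are defined on the whole stack. They therefore pull back to regular sections, on all of $M$, of a line bundle of class $rN\vartheta_\ba$.

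Let $\Gamma\subset M$ be an irreducible curve through $x$. For each $\mathbf b$ one of these sections is nonzero at $x$, so $\vartheta_{\mathbf b}\cdot\Gamma\geq0$. Pick $v\neq0$ in the tangent cone of $\Gamma$ at $x$. Choose $\ba$ with $df_\ba(v)\neq0$, and a linear form $l$ with $l(df_\ba(v))\neq0$. Take a section with $s$-jet $l^s$ at $f_\ba(x)$. Its pullback has multiplicity $s$ at $x$. Its leading term is nonzero at $v$, so it does not vanish identically on $\Gamma$. Hence
$$rN\,\vartheta_\ba\cdot\Gamma\geq s\,\mult_x\Gamma .$$
By Lemma \ref{coupling},
\begin{equation}\label{seshadri}
\omega(\Gamma)\geq\delta\,\vartheta_\ba\cdot\Gamma\geq\delta\Big(1-\frac{N_0}N\Big)\mult_x\Gamma .
\end{equation}
Apply Proposition \ref{lower} and let $N\to\infty$. The width is at least $\delta$.

\emph{The upper bound.} Suppose first that some class is not central. Then $\delta$ is attained at a non-central class $\cc{C}_j$, which has at least two arcs of positive length. So we can choose the logarithms with $\delta=w_{j,a}$ for some $a\geq1$. Move $F_{j,a}$ in a pencil between its two neighbors in the flag, keeping the other data fixed. By Proposition \ref{class} this is a map $\bb{P}^1\to\cc{P}$ of degree $\delta$.

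If all classes are central, then $\delta=1$ and $\cc{P}=\cc{B}(L)$. Take $E'\in\cc{B}(L(-y))$ and a pencil of lines $F\subset E'_y$. The bundles $E'_F$ form a Hecke curve, which has degree $1$ by (\ref{hecke}).

In both cases, the pairs consisting of such a curve and a point on it form a fiber bundle over $\cc{P}$, and a $\bb{P}^1$-bundle over the space of these curves. By (\ref{codim}), the pairs whose point is not stable have codimension at least two. So a general curve consists of stable objects. Thus a general point of $M$ lies on a rational curve of area at most $\delta$, and Proposition \ref{upper} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coprime}]
Here $\delta=1$, and $\Theta=\cc{D}^r$ by \cite{DN}. Cohomologous K\"ahler forms are symplectomorphic by Moser's theorem, so the width is $r$. By Proposition \ref{lower} all Seshadri constants of $\Theta$ are at most $r$.

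For rational $0<q<r$, the condition that the Seshadri constant exceeds $q$ is an ampleness condition on the blow-up. It is therefore Zariski open in an irreducible family containing all triples $(C,L,x)$. It holds somewhere by (\ref{seshadri}). Intersect these open sets over all $q$.
\end{proof}

\section{Moduli spaces that are not smooth}\label{singular}
Take a single central class which does not generate the center. Then $M$ is singular. It is the projective moduli space $\cc{N}$ of semistable bundles with a fixed determinant $L$, and its irreducible locus is the open K\"ahler manifold $\cc{N}^s=\cc{N}^s(L)$. Proposition \ref{smooth} made no assumption on the degree, so we can treat this case too.

\begin{theorem}\label{nongeneric}
Let $g\geq3$, $r\geq2$, and let $\gamma$ be any central element of $SU(r)$. The manifold of irreducible solutions of $\prod_i[\alpha_i,\beta_i]=\gamma$, taken up to conjugation, has Gromov width $1$.
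\end{theorem}

We glue K\"ahler potentials, following Witt Nystr\"om \cite{WN}. Write $dd^c=\frac i{2\pi}\partial\bar\partial$. Recall that if the forms $\omega+dd^cv_1$ and $\omega+dd^cv_2$ are K\"ahler, then so is $\omega+dd^c\widetilde\max(v_1,v_2)$. Here $\widetilde\max$ is a regularized maximum, equal to the maximum where $|v_1-v_2|\geq1$.

\begin{proof}
The Quillen metric on $\cc{D}$, over the space of unitary connections with fixed determinant, is smooth and gauge invariant and has Chern form $\omega$ \cite{Q}. Restricting it to projectively flat connections gives a metric on $\cc{D}^r$ over $\cc{N}^s$ with Chern form $r\omega$. The bundle $\cc{D}^r$ is ample on $\cc{N}$ \cite{DN}. The norm of a section of any of its powers is a continuous function on the compact space $M$, vanishing only where the section does. A basis of sections of a very ample power thus gives a rescaled Fubini-Study form
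$$\omega_0=\omega+dd^c\varphi,\qquad\varphi\text{ bounded on }\cc{N}^s.$$

Blow up $\cc{N}\setminus\cc{N}^s$ and resolve singularities. This gives a projective manifold $X\to\cc{N}$ containing $\cc{N}^s$, and an effective divisor $D$ with support $X\setminus\cc{N}^s$ such that $-D$ is relatively ample. Choose a K\"ahler form $\omega_1$ on $X$ whose class is $[\omega_0]$ minus a small positive multiple of $[D]$. By the Poincar\'e-Lelong formula and the $dd^c$-lemma, on $\cc{N}^s$ we have
$$\omega_1=\omega+dd^c\psi,\qquad\psi\to-\infty\text{ along }D.$$

\emph{The lower bound.} Take $N$ and $C$ as in Proposition \ref{smooth}, and put $s=r(N-N_0)$. Choose coordinates $z$ at a general point $x$. For each multi-index $I$ with $|I|\leq s$, take a section $\sigma_I$ of $\cc{D}^{rN}$ with $s$-jet $\binom sI^{1/2}z^I$, where $\binom sI$ is the multinomial coefficient. For $0<\eta<1$ and $t>0$ put
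$$v=\frac{1-\eta}{rN}\log\sum_It^{-2|I|}\|\sigma_I\|^2+\eta\psi .$$
The form $\omega+dd^cv$ is K\"ahler wherever $v$ is finite. As $t\to0$, its pullback by $w\mapsto z=tw$ converges smoothly on compact sets to
$$\frac{(1-\eta)s}{rN}\,dd^c\log(1+|w|^2).$$
With this form, $\bb{C}^n$ is the region of the toric manifold $\bb{CP}^n$ centered at a fixed point. It is a ball of capacity $(1-\eta)s/(rN)$; see \cite{KT}. By Moser's argument, for small $t$, a ball of any given smaller capacity embeds in a compact neighborhood of $x$ with the form $\omega+dd^cv$.

For a large constant $c$, the K\"ahler form $\omega+dd^c\widetilde\max(v+c,0)$ equals $\omega+dd^cv$ on that neighborhood. Its potential has compact support in $\cc{N}^s$, because the norms $\|\sigma_I\|$ are bounded and $\psi\to-\infty$. So it is symplectomorphic to $\omega$, again by Moser's argument. Let $\eta\to0$ and $N\to\infty$. The width is at least $1$.

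\emph{The upper bound.} Let a closed ball of capacity $a$ be embedded in $(\cc{N}^s,\omega)$. For $0<\eta<\frac12$ and large $c$, consider the K\"ahler form
$$\omega'=\omega+dd^c\,\widetilde\max\big((1-\eta)\varphi+\eta\psi,\ 2\eta\psi+c\big).$$
Near $D$ it equals $(1-\eta)\omega_0+\eta\omega_1$, so it extends to a K\"ahler form on $X$. Near the ball it equals $(1-2\eta)\omega+2\eta\omega_1$. Hence for any $a'<a$ and small $\eta$, the manifold $(X,\omega')$ contains a ball of capacity $a'$. As in Section \ref{proof}, a general point lies on a Hecke curve contained in $\cc{N}^s$. Its $\omega'$-area is $1$. Proposition \ref{upper} gives $a'\leq1$, and so $a\leq1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{frames}}\label{framesproof}
Let $\lie{t}_i\subset\End V$ be the span of the $i$-th frame. A tangent vector to the space of tuples of frames has the form $\dot P_{i,a}=[\xi_i,P_{i,a}]$, with $\xi_i\in\End V$ determined modulo $\lie{t}_i$. We begin with the version without the matrices $U_k$.

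\begin{lemma}\label{plain}
Take a general tuple of at least two frames. If a tangent vector annihilates all the functions $\tr(P_{i,a}P_{j,b})$, then there is $\xi\in\End V$ with $\xi_i\in\xi+\lie{t}_i$ for all $i$.
\end{lemma}
\begin{proof}
We first show that for general matrices $X,X'$ the commutators $[X^a,X'^{\,b}]$, $1\leq a,b\leq r-1$, are linearly independent. One example suffices. Take $Xe_i=e_{i+1}$ and $X'e_i=q^ie_{i-1}$, where $e_0=e_{r+1}=0$. Commutators with different values of $a-b$ lie on different diagonals. Fix $a-b=h\geq0$. For $1\leq i\leq r-h$,
$$q^{-b(b+3)/2}\,[X^a,X'^{\,b}]\,e_i=\big(q^{b(i-b-1)}\mathbf 1_{i>b}-q^{b(i-1+h)}\mathbf 1_{i+a\leq r}\big)e_{i+h}.$$
The coefficients with $1\leq b\leq r-h-1$ and $2\leq i\leq r-h$ form a square matrix which tends to the identity as $q\to0$. This proves independence for $h\geq0$ and small $q\neq0$. The case $h<0$ follows by transposition, since the pair $(X'^{\,T},X^T)$ is conjugate to $(X,X')$ by a diagonal matrix.

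Next, for general $X_1,X_2,X_3$, the identity and the powers $X_i^a$, $1\leq a\leq r-1$, are linearly independent. An example is given by $X$, $X^T$ and a diagonal matrix with distinct entries.

The powers of a general matrix span the space $\lie{t}$ of its frame of spectral projections. So for general frames the span of $[\lie{t}_i,\lie{t}_j]$ has dimension at least $(r-1)^2$, and any two or three of the $\lie{t}_i$ are independent modulo scalars. The orthogonal complement of $[\lie{t}_i,\lie{t}_j]$ for the trace form has dimension at most $2r-1$ and contains $\lie{t}_i+\lie{t}_j$. It therefore equals $\lie{t}_i+\lie{t}_j$.

The derivative of $\tr(P_{i,a}P_{j,b})$ is $\tr\big((\xi_i-\xi_j)[P_{i,a},P_{j,b}]\big)$. Thus $\xi_i-\xi_j\in\lie{t}_i+\lie{t}_j$ for all $i\neq j$. After changing representatives, $\xi_1=\xi_2=:\xi$. For $i\geq3$ we then have
$$\xi_i-\xi\in(\lie{t}_1+\lie{t}_i)\cap(\lie{t}_2+\lie{t}_i)=\lie{t}_i.\qedhere$$
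\end{proof}

\begin{proof}[Proof of Lemma \ref{frames}]
The traceless global endomorphisms of $\widetilde E$ form a space of dimension $r^2-1$. Let $(\xi_i)$ annihilate all the given functions. It suffices to find a traceless global endomorphism $R$ of $\widetilde E$ with $\xi_i\in R(x_i)+\lie{t}_i$ for all $i$.

If $d=0$, then $U_k=1$, and every pair $i\neq j$ avoids some $k\in\{1,2,3\}$. So Lemma \ref{plain} applies. Assume now that $0<d<r$.

\emph{Step 1.} For each $k$, the $g-1\geq2$ frames $P^k_i$ are general. By Lemma \ref{plain} there is a traceless matrix $X_k$ with $\dot P^k_{i,a}=[X_k,P^k_{i,a}]$ for all $i\neq k$. Put
$$R_k=\dot U_kU_k^{-1}+U_kX_kU_k^{-1},\qquad\text{where}\quad\dot U_kU_k^{-1}=\dot U_k=\begin{pmatrix}0&\dot S_k\\0&0\end{pmatrix}.$$
This is a traceless endomorphism of $\widetilde E$, regular away from $x_k$. Differentiating the relation $P_{i,a}=U_k(x_i)P^k_{i,a}U_k(x_i)^{-1}$ gives
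\begin{equation}\label{values}
\xi_i\in R_k(x_i)+\lie{t}_i\qquad(i\neq k).
\end{equation}
We will show that $R_1=R_2=R_3$. Their common value then has no pole, and it is the required $R$.

\emph{Step 2.} Let $\{k,l,j\}=\{1,2,3\}$. The endomorphism $R_k-\dot U_k$ preserves $E_k$ by construction. The matrices $\xi_k$ and $\dot U_k$ move $W_k$ with the same velocity, and $\lie{t}_k$ preserves $W_k$. By (\ref{values}), $R_l(x_k)-\dot U_k$ preserves $W_k$. Hence $R_l-\dot U_k$ also preserves $E_k$ near $x_k$. The same holds with $k$ and $l$ exchanged, so $R_k-R_l$ is a global endomorphism of $E_k\cap E_l$.

Put $W_l^k=U_k(x_l)^{-1}W_l$. This is a complement of $V_1$, because $U_k(x_l)$ preserves $V_1$. In the trivialization $U_k$,
\begin{equation}\label{split}
E_k\cap E_l=(W_l^k\otimes\cc{O})\oplus(V_1\otimes\cc{O}(-x_l)).
\end{equation}
Every endomorphism preserves the first summand. The fiber of this summand at $x_j$ is an $(r-d)$-dimensional subspace of $\widetilde E_{x_j}=V$ which depends only on the frames $k$ and $l$. The $j$-th frame is general, so all Pl\"ucker coordinates of this subspace in that frame are nonzero. An element of $\lie{t}_j$ preserving it is therefore scalar. By (\ref{values}), $(R_k-R_l)(x_j)$ is such an element, and it is traceless. Thus
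\begin{equation}\label{vanish}
(R_k-R_l)(x_j)=0.
\end{equation}

\emph{Step 3.} The diagonal blocks of an endomorphism of (\ref{split}) are constant. Its only other nonzero block has entries in $H^0(\cc{O}(x_l))$. Put $\rho=(z-x_3)/(z-x_2)$. By (\ref{vanish}),
$$U_1^{-1}(R_1-R_2)U_1=\rho\,N_2,\qquad U_1^{-1}(R_1-R_3)U_1=\rho^{-1}N_3,$$
where $N_l$ is a constant matrix that vanishes on $W_l^1$ and has image in $W_l^1$. Subtracting,
$$U_1^{-1}(R_3-R_2)U_1=\rho\,N_2-\rho^{-1}N_3.$$
Consider the lower left blocks, which map $V_1$ to $V_0$. On the left side this block is $(z-x_1)$ times the corresponding block of $R_3-R_2$. By (\ref{vanish}) it has a double zero at $x_1$. No nonzero linear combination of $\rho$ and $\rho^{-1}$ has a double zero there. So the lower left blocks of $N_2$ and $N_3$ vanish. This means that $N_lV_1\subset V_1\cap W_l^1=0$. Since $N_l$ also vanishes on $W_l^1$, we get $N_2=N_3=0$, and $R_1=R_2=R_3$.
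\end{proof}

\end{document}
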